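\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{SW}{Stein-Weiss Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.\enspace}

\begin{document}

\title{Sharp Stein-Weiss estimates from pointwise inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Beckner and Samko on the norm of the Stein-Weiss potential in
$L^p(\R^n)$ is derived from two pointwise inequalities. Jensen's inequality
gives the bound and excludes extremal functions at the same time. The triangle
inequality for $\log|x|$ shows that the bound is optimal, without cutoffs,
error terms or the calculation of any norm. Sharp $L^p$ Pitt inequalities and
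the norms of iterated potentials follow.
\end{abstract}
\maketitle

Fractional integrals with power weights measure how much smoothness is needed
to absorb a singularity at the origin. When the weights exactly offset the
order of integration, the operator commutes with dilations and one can ask for
its exact norm on $L^p(\R^n)$. The answer fixes the best constants in the
Hardy-Rellich inequalities and in the $L^p$ form of Pitt's inequality. The aim
of this note is to reach that answer by a short and self-contained argument.
Throughout, $n\ge1$, $1<p<\infty$, $1/p+1/p'=1$, and $\|\cdot\|_p$ is the norm
of $L^p(\R^n)$.

\subsection*{Stein-Weiss potentials}
For
\begin{equation}\label{range}
0<\lambda<n,\qquad \alpha<n/p,\qquad \beta<n/p',\qquad \lambda+\alpha+\beta=n,
\end{equation}
where one of $\alpha,\beta$ may be negative, define
\begin{gather*}
Tf(x)=T_{\alpha,\beta}f(x)
=\int_{\R^n}|x|^{-\alpha}\,|x-y|^{-\lambda}\,|y|^{-\beta}f(y)\,dy,\\[6pt]
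D=D_{\alpha,\beta}=\pi^{n/2}\left[
\frac{\Gamma(\frac{\alpha+\beta}2)\,\Gamma(\frac n{2p}-\frac\alpha2)\,
\Gamma(\frac n{2p'}-\frac\beta2)}
{\Gamma(\frac{n-\alpha-\beta}2)\,\Gamma(\frac n{2p'}+\frac\alpha2)\,
\Gamma(\frac n{2p}+\frac\beta2)}\right].
\end{gather*}

Boundedness of $T$ is due to Stein and Weiss \cite{SW}. Its norm was found by
Herbst \cite{He} for $\beta=0$, and in general by Samko \cite{Sa} and Beckner
\cite[Theorem 2]{Be} (see also \cite{WSY}). Beckner transfers $T$ to a
convolution on $\R_+\times S^{n-1}$, applies Young's inequality on both
factors, and evaluates the constant through the Fourier transform of powers.
Optimality and the absence of extremals are then inherited from the
corresponding facts about Young's inequality. The bound alone also follows from
Schur's test (\cite{Sc}, \cite[Chapter 9]{HLP}; see \cite{Su} for a recent use
on a Herbst inequality). The work closest to this note is that of Moroz and
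Van Schaftingen \cite{MVS}, who treat $p=2$, $\alpha=\beta$ by a ground state
identity. For optimality they cut off $|x|^{-n/2}$ at zero and at infinity,
bound the resulting double-integral remainder, and compare it with a divergent
norm.

The simplification offered here is to remove that asymptotic comparison. A
suitable test function satisfies $Tf\ge cf$ at \emph{every point}, with $c$ as
close to $D$ as desired. With Schur's test written as a strict Jensen
inequality, the whole theorem then rests on one integral and two pointwise
estimates.

\begin{thm}[Beckner, Samko]\label{main}
Assume \eqref{range}. For every nonzero $f\in L^p(\R^n)$ the integral $Tf$
converges absolutely almost everywhere, and
\begin{equation}\label{bound}
\Big\|\,|x|^{-\alpha}\Big(|x|^{-\lambda}*\big(|x|^{-\beta}f\big)\Big)\Big\|_p
<D_{\alpha,\beta}\,\|f\|_p .
\end{equation}
The constant is optimal. Thus $T$ has norm $D_{\alpha,\beta}$ and no extremal
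function exists.
\end{thm}

\begin{proof}
Put $a=\alpha+n/p'$ and $b=\beta+n/p$. Then $a,b,\lambda$ are less than $n$ and
have sum $2n$, so they are positive. The constant in Lemma~\ref{riesz} below is
$D$, and it is symmetric in $a$ and $b$. Hence the kernel
\[
P(x,y)=D^{-1}\,|x|^{n-a}\,|x-y|^{-\lambda}\,|y|^{-b}
\]
satisfies
\begin{equation}\label{marg}
\int_{\R^n}P(x,y)\,dy=1,\qquad
\int_{\R^n}P(x,y)\,\frac{dx}{|x|^n}=\frac1{|y|^n}.
\end{equation}
In terms of $F=|x|^{n/p}f$, the potential is an average:
\begin{equation}\label{avg}
|x|^{n/p}\,Tf(x)=D\int_{\R^n}P(x,y)F(y)\,dy .
\end{equation}

\step{1} \emph{The strict inequality.}
Replacing $f$ by $|f|$, assume $f\ge0$. Since $|x|^{-n/p}\notin L^p$, the
function $F$ is not almost everywhere constant. As $P(x,\cdot)$ is a positive
probability density, Jensen's inequality is strict,
\[
\Big(\int_{\R^n}P(x,y)F(y)\,dy\Big)^p<\int_{\R^n}P(x,y)F(y)^p\,dy,
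\]
wherever the right side is finite. Integrate against $dx/|x|^n$. By
\eqref{marg} the right side gives $\|f\|_p^p$, so it is finite almost
everywhere. By \eqref{avg} the left side gives $D^{-p}\|Tf\|_p^p$. This proves
\eqref{bound}.

\step{2} \emph{Optimality.}
For $\eps>0$ take
\[
F_\eps(x)=e^{-\eps|\log|x||},\qquad f_\eps=|x|^{-n/p}F_\eps\in L^p(\R^n).
\]
The triangle inequality gives $F_\eps(|x|z)\ge F_\eps(x)F_\eps(z)$. Since $P$
is homogeneous of degree $-n$, the substitution $y=|x|z$ yields
\[
\int_{\R^n}P(x,y)F_\eps(y)\,dy\ \ge\
F_\eps(x)\int_{\R^n}P\Big(\frac x{|x|},z\Big)F_\eps(z)\,dz=c_\eps F_\eps(x),
\]
where $c_\eps$ does not depend on $x$ by orthogonal invariance. By \eqref{avg}
this says that
\begin{equation}\label{sub}
Tf_\eps(x)\ge c_\eps D\,f_\eps(x)\qquad\text{for all }x\ne0 .
\end{equation}
So the norm of $T$ is at least $c_\eps D$. As $\eps\downarrow0$ one has
$F_\eps\uparrow1$, and therefore $c_\eps\uparrow1$ by \eqref{marg}.
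\end{proof}

The one integral used above is the composition formula of M.~Riesz \cite{Ri}.
Its classical derivation from Gaussians involves only positive integrands.

\begin{lem}\label{riesz}
For $0<a,b,\lambda<n$ with $a+b+\lambda=2n$, and $x\neq0$,
\[
\int_{\R^n}|x-y|^{-\lambda}|y|^{-b}\,dy=\pi^{n/2}\left[
\frac{\Gamma(\frac{n-\lambda}2)\,\Gamma(\frac{n-a}2)\,\Gamma(\frac{n-b}2)}
{\Gamma(\frac\lambda2)\,\Gamma(\frac a2)\,\Gamma(\frac b2)}\right]|x|^{a-n}.
\]
\end{lem}

\begin{proof}
The Gaussians $H_t(x)=t^{-n/2}e^{-\pi|x|^2/t}$ satisfy $H_s*H_t=H_{s+t}$, and
Euler's integral gives, for $\sigma>0$,
\begin{equation}\label{euler}
\Lambda(\sigma)\,|x|^{-\sigma}=\int_0^\infty t^{(n-\sigma)/2}H_t(x)\,\frac{dt}t,
\qquad \Lambda(\sigma)=\pi^{-\sigma/2}\,\Gamma(\sigma/2).
\end{equation}
Apply Tonelli's theorem, substitute $s=r\theta$, $t=r(1-\theta)$, and use
$(n-\lambda)+(n-b)=a$:
\begin{align*}
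\Lambda(\lambda)\Lambda(b)\;|x|^{-\lambda}*|x|^{-b}
&=\int_0^\infty\!\!\int_0^\infty s^{(n-\lambda)/2}\,t^{(n-b)/2}H_{s+t}(x)\,
\frac{ds}s\,\frac{dt}t\\
&=\frac{\Gamma(\frac{n-\lambda}2)\,\Gamma(\frac{n-b}2)}{\Gamma(\frac a2)}
\int_0^\infty r^{a/2}H_r(x)\,\frac{dr}r .
\end{align*}
By \eqref{euler} the last integral is $\Lambda(n-a)|x|^{a-n}$. The powers of
$\pi$ combine to $\pi^{(a+b+\lambda-n)/2}=\pi^{n/2}$.
\end{proof}

The proof of Theorem~\ref{main} is now complete. Herbst's inequality
\cite[Theorem 1]{Be} is the case $\beta=0$, and its dual is the case
$\alpha=0$. Inverting the Riesz potential gives the $L^p$ form of Pitt's
inequality \cite[Theorem 3]{Be}.

\begin{cor}[weighted Sobolev inequality]\label{sob}
For $g\in\Sch(\R^n)$ and $\alpha,\beta$ as in \eqref{range},
\[
\big\|\,|x|^{-\alpha}g\big\|_p\le 2^{-(\alpha+\beta)}\left[
\frac{\Gamma(\frac n{2p}-\frac\alpha2)\,\Gamma(\frac n{2p'}-\frac\beta2)}
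{\Gamma(\frac n{2p'}+\frac\alpha2)\,\Gamma(\frac n{2p}+\frac\beta2)}\right]
\big\|\,|x|^{\beta}(-\Delta)^{(\alpha+\beta)/2}g\big\|_p ,
\]
and the constant is optimal.
\end{cor}

\begin{proof}
Let $\gamma=\alpha+\beta=n-\lambda$ and $h=(-\Delta)^{\gamma/2}g$. One may
assume that $|x|^\beta h\in L^p$. Then $|x|^{-\lambda}*|h|$ is finite almost
everywhere by Theorem~\ref{main}. Normalize the Fourier transform so that
$\hat H_t=e^{-\pi t|\xi|^2}$ and $\hat h=(2\pi|\xi|)^\gamma\hat g$. Fubini's
theorem, \eqref{euler} and Fourier inversion give
\[
\Lambda(\lambda)\,|x|^{-\lambda}*h=\int_0^\infty t^{\gamma/2}\,H_t*h\,\frac{dt}t
=(2\pi)^\gamma\Lambda(\gamma)\,g .
\]
Hence $|x|^{-\alpha}g=\kappa\,T(|x|^\beta h)$ with
$\kappa=2^{-\gamma}\pi^{-n/2}\Gamma(\lambda/2)/\Gamma(\gamma/2)$, and
$\kappa D$ is the stated constant.

Every $h$ with $\hat h\in C_c^\infty(\R^n\setminus\{0\})$ arises from some
$g\in\Sch$. For optimality it is enough that the corresponding functions
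$|x|^\beta h$, which lie in $L^p$ because $\beta>-n/p$, be dense there. If
$u\in L^{p'}$ annihilates them, then $|x|^\beta u$ is a tempered distribution
whose Fourier transform is supported at the origin. It is therefore a
polynomial $Q$. Since $\beta<n/p'$, the condition $|x|^{-\beta}Q\in L^{p'}$
forces $Q=0$.
\end{proof}

The function $f_\eps$ does not depend on $\alpha$ or $\beta$, and a pointwise
inequality between positive functions can be iterated. So products of
potentials need no further calculation.

\begin{cor}[iterated potentials]\label{iter}
If $T_1,\dots,T_k$ are potentials satisfying \eqref{range} for the same $p$,
with constants $D_1,\dots,D_k$, then $T_1\cdots T_k$ has norm $D_1\cdots D_k$
on $L^p(\R^n)$, and the norm is not attained.
\end{cor}

\begin{proof}
The strict upper bound follows from \eqref{bound}. Repeated use of \eqref{sub}
gives $T_1\cdots T_kf_\eps\ge\big(\prod_j c_{j,\eps}D_j\big)f_\eps$, and each
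$c_{j,\eps}$ tends to $1$.
\end{proof}

The product $T_{0,\alpha}T_{\sigma-\rho,\rho}$ is the operator of
\cite[Theorem 6]{Be}.

\begin{remark}
Step~1 is Schur's test, and for $p=2$, $\alpha=\beta$ it has the same content
as the identity in \cite{MVS}. No novelty is claimed for it or for
Lemma~\ref{riesz}. Step~2 also has antecedents. Perturbed powers are the
customary test functions for homogeneous kernels \cite{HLP}, slowly decaying
exponentials of a distance were used by Brooks \cite{Br} to bound spectra, and
the passage from $Tf\ge cf$ to a lower bound is the Collatz-Wielandt principle
\cite{Co}. What seems to be new for this theorem is their combination in
\eqref{sub}, by which optimality is proved without evaluating or estimating
either $\|f_\eps\|_p$ or $\|Tf_\eps\|_p$.
\end{remark}

\section*{Appendix}

Two complements are recorded, neither of which is used above. The same two
steps apply to any positive kernel with the symmetry of the Stein-Weiss
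potential. Since Step~2 does not require the norm to be finite, they also show
that the range \eqref{range} cannot be enlarged.

\section*{1. Stein-Weiss lemma}

The following statement goes back to \cite[Lemma 2.1]{SW}. It is proved by
convolution on $\R_+$ in the Appendix of \cite{Be} (see also \cite{LFH}).

\begin{SW}
Let $K\ge0$ be a Borel kernel on $\R^n\times\R^n$ that is homogeneous of degree
$-n$ and satisfies $K(Rx,Ry)=K(x,y)$ for $R\in O(n)$. Then the integral
operator with kernel $K$ has norm on $L^p(\R^n)$ equal to
\[
A=\int_{\R^n}K(e,y)\,|y|^{-n/p}\,dy\in[0,\infty],\qquad |e|=1 .
\]
\end{SW}

\begin{proof}
The substitution in Step~2 gives
\[
\int_{\R^n}K(x,y)f_\eps(y)\,dy\ \ge\ f_\eps(x)\int_{\R^n}K(e,z)f_\eps(z)\,dz,
\]
and the last integral increases to $A$ as $\eps\downarrow0$. So the norm is at
least $A$. For the reverse bound one may assume $0<A<\infty$. Homogeneity and
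the change of variable $t\mapsto1/t$ show that, for $\xi,\eta\in S^{n-1}$,
\[
\int_0^\infty K(\xi,t\eta)\,t^{n/p'}\,\frac{dt}t
=\int_0^\infty K(t\xi,\eta)\,t^{n/p}\,\frac{dt}t .
\]
Integration in $\xi$ and $\eta$ gives $A=\int K(x,e)|x|^{-n/p'}dx$. Hence
$P(x,y)=A^{-1}|x|^{n/p}K(x,y)|y|^{-n/p}$ satisfies \eqref{marg}, and Step~1
applies with a non-strict inequality.
\end{proof}

\section*{2. Range of parameters}

Let $\alpha,\beta,\lambda$ be arbitrary real numbers. By scaling,
$T$ can be bounded on $L^p$ only if $\lambda+\alpha+\beta=n$. In that case the
Stein-Weiss Lemma gives its norm as
\[
\int_{\R^n}|e-y|^{-\lambda}\,|y|^{-\beta-n/p}\,dy .
\]
Convergence at $e$, at $0$ and at infinity is equivalent to $\lambda<n$,
$\beta<n/p'$ and $\alpha<n/p$ respectively, and the last two conditions imply
$\lambda>0$. Thus $T$ is bounded on $L^p(\R^n)$ exactly when \eqref{range}
holds.

\begin{thebibliography}{99}

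\bibitem{Be} W. Beckner, \emph{Pitt's inequality with sharp convolution
estimates}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1871--1885;
arXiv:math/0612486.

\bibitem{Br} R. Brooks, \emph{A relation between growth and the spectrum of the
Laplacian}, Math. Z. \textbf{178} (1981), 501--508.

\bibitem{Co} L. Collatz, \emph{Einschlie{\ss}ungssatz f\"ur die
charakteristischen Zahlen von Matrizen}, Math. Z. \textbf{48} (1942), 221--226.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{He} I. W. Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{LFH} X. Li, Z. Fu and Z. Hang, \emph{Sharp constants for a class of
linear integral operators on higher-dimensional product spaces},
arXiv:2305.09461.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Nonlocal Hardy type
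inequalities with optimal constants and remainder terms}, Ann. Univ. Buchar.
Math. Ser. \textbf{3 (LXI)} (2012), 187--200; arXiv:1208.6447.

\bibitem{Ri} M. Riesz, \emph{L'int\'egrale de Riemann-Liouville et le
probl\`eme de Cauchy}, Acta Math. \textbf{81} (1949), 1--223.

\bibitem{Sa} S. Samko, \emph{Best constant in the weighted Hardy inequality:
the spatial and spherical version}, Fract. Calc. Appl. Anal. \textbf{8} (2005),
39--52.

\bibitem{Sc} I. Schur, \emph{Bemerkungen zur Theorie der beschr\"ankten
Bilinearformen mit unendlich vielen Ver\"anderlichen}, J. Reine Angew. Math.
\textbf{140} (1911), 1--28.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on
$n$-dimensional Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem{Su} Y. Sun, \emph{Sharp Hardy inequalities for the
Vladimirov--Taibleson operator on $\mathbb Q_p^n$}, arXiv:2610.04463.

\bibitem{WSY} D. Wu, Z. Shi and D. Yan, \emph{Sharp constants in the doubly
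weighted Hardy-Littlewood-Sobolev inequality}, Sci. China Math. \textbf{57}
(2014), 963--970.

\end{thebibliography}

\end{document}
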